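# Young walls of arbitrary level in every affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Lee realized the highest weight crystals $\mathcal B(\lambda)$ of arbitrary level by Young walls for six classical families of quantum affine algebras. In the exceptional types such realizations are known only at level one. We give one construction, valid at every level, for ten families that include all seven exceptional types. To do so we determine the $0$-arrows of the adjoint Kirillov–Reshetikhin crystals $\bigsqcup_{k\le l}\mathcal B(k\theta)$, prove that these crystals are perfect, and compute their energy functions. The proofs do not distinguish between types.

## 1. Introduction

**Previous results.** Young walls were introduced by Kang [Ka]. Kang and Lee [KL] realized $\mathcal B(\lambda)$, at every level, by reduced proper Young walls in types $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$. Models of every level are now available in all nonexceptional types; see [FHKK].

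In the exceptional types the known models have level one. They are due to Fan–Han–Kang–Shin [FHKS] for $G_2^{(1)}$ and $D_4^{(3)}$, to Laurie [La] for $E_{6,7,8}^{(1)}$, and to Han–Jin–Kang–Laurie [HJKL] for $F_4^{(1)}$ and $E_6^{(2)}$.

All these models rest on a perfect crystal of the given level. Level one perfect crystals exist in every type [BFKL]. Perfect crystals of all levels are known in the nonexceptional types [KMN2, FOS], in types $G_2^{(1)}$ and $D_4^{(3)}$ [Ya, KMOY], and in types $E_6^{(1)}$ and $E_7^{(1)}$ [Hi]. To my knowledge no such family was known for $E_8^{(1)}$, $F_4^{(1)}$ or $E_6^{(2)}$.

Jang and Scrimshaw [JaS] construct Kirillov–Reshetikhin (KR) crystals of all levels uniformly for special nodes, but these three types have no nonzero special node. For the adjoint node, Kodera [Ko] predicted that the crystal of level $l-1$ is a full subgraph of the crystal of level $l$, and proved this for $A_n^{(1)}$, $C_n^{(1)}$ and $D_{n+1}^{(2)}$. Jones and Schilling [JoS] described the adjoint crystals of $E_6^{(1)}$ and conjectured a description for $E_7^{(1)}$. Closed energy formulas for $G_2^{(1)}$ and $D_4^{(3)}$ are given in [Ha].

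**What is new.** Throughout, $\mathfrak g$ has one of the types
$$E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)},\ F_4^{(1)},\ G_2^{(1)},\ E_6^{(2)},\ D_4^{(3)},\qquad B_n^{(1)},\ A_{2n-1}^{(2)}\ (n\ge3),\quad D_n^{(1)}\ (n\ge4).\tag{1}$$

> **Main Theorem.** For every dominant integral weight $\lambda$ of any level $l\ge1$, the affine crystal $\mathcal B(\lambda)$ is isomorphic to the crystal of reduced proper Young walls defined in §2.4.

The four families missing from (1) are covered by [KL]. Thus $\mathcal B(\lambda)$ has a Young wall realization in every affine type and at every level. The Main Theorem is part of Theorem D, and it rests on three further results.

- Theorem A gives one explicit rule for the $0$-arrows of the adjoint KR crystals. It confirms Kodera's prediction in the types (1).
- Theorem B shows that these crystals are perfect. Consequently every affine type has perfect crystals of every level.
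- Theorem C gives a closed formula for their energy function.

As in [La, HJKL], adjacent slices of a wall are compared through the energy function. Our slices are described by roots rather than by a separate picture for each type. In types $B_n^{(1)}$ and $A_{2n-1}^{(2)}$ they differ from the slices of [KL].

## 2. Definitions and results

### 2.1 Notation

The types (1) are those in which the node $0$ of [Kac] is joined to a single node, by a simple edge. Call that node $1$. Let $I$ be the set of nodes, $I_0=I\setminus\{0\}$ and $J=I\setminus\{0,1\}$. Let $N\subset J$ be the set of neighbours of $1$. Each connected component of $J$ contains exactly one element of $N$.

Let $\mathfrak g_0\supset\mathfrak g_J$ be the semisimple subalgebras attached to $I_0\supset J$, with Weyl groups $W_0\supset W_J$. Let $w_J$ be the longest element of $W_J$. Write $a_{ij}=\langle h_i,\alpha_j\rangle$, $t_\pm=\max(\pm t,0)$ and $\mathbb N=\mathbb Z_{\ge0}$.

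Put $\alpha=\alpha_1$ and $\theta=\delta-\alpha_0$, and normalize the invariant form by $(\theta,\theta)=(\alpha,\alpha)=2$. Then $\theta$ is a root of $\mathfrak g_0$, and $(\theta,\alpha_i)=\delta_{i1}$ for $i\in I_0$. A weight $\lambda$ with restriction $\bar\lambda$ to $\mathfrak g_0$ has level $\langle h_0,\lambda\rangle+(\theta,\bar\lambda)$. We regard weights of $\mathfrak g_0$ as weights of level zero. Set
$$\Gamma=W_0\theta,\qquad \Gamma_i=\{\gamma\in\Gamma:(\theta,\gamma)=i\},\qquad\text{so that }\Gamma_{\pm2}=\{\pm\theta\}.$$

The Kashiwara operators are written $e_i,f_i$. The operator $f_i$ acts on the left factor of $\pi\otimes\pi'$ exactly when $\varphi_i(\pi)>\varepsilon_i(\pi')$. The operator $e_i$ does so exactly when $\varphi_i(\pi)\ge\varepsilon_i(\pi')$. We put $\varepsilon=\sum_i\varepsilon_i\Lambda_i$ and $\varphi=\sum_i\varphi_i\Lambda_i$, taken modulo $\delta$.

### 2.2 Quoted results

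**Lakshmibai–Seshadri paths** [Li1, Li2, Kas]. Order $\Gamma$ by the relations $\gamma\prec s_\beta\gamma$, where $\beta$ is a positive root of $\mathfrak g_0$ with $\langle\beta^\vee,\gamma\rangle<0$. This is the opposite Bruhat order. Give such a relation the label $-\langle\beta^\vee,\gamma\rangle$.

A *path of degree* $k\in\mathbb N$ is a word $\pi=\gamma_1^{t_1}\cdots\gamma_n^{t_n}$ with letters $\gamma_1\prec\dots\prec\gamma_n$ and positive rational exponents of sum $k$. For each $i<n$ there must be a saturated chain from $\gamma_i$ to $\gamma_{i+1}$ all of whose labels $\chi$ satisfy $\chi\cdot(t_1+\dots+t_i)\in\mathbb Z$. The path of degree $0$ is denoted $\emptyset$.

We view $\pi$ as a curve $\pi(t)$, $0\le t\le k$, which starts at $0$ and moves with velocity $\gamma_i$ for time $t_i$. The paths of degree $k$ form the $\mathfrak g_0$-crystal $\mathcal B(k\theta)$. Here $\operatorname{wt}\pi=\pi(k)$, $\varepsilon_i(\pi)=-\min_t\langle h_i,\pi(t)\rangle$, and
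$$(e_i^n\pi)(t)=\pi(t)+\Big(n-\varepsilon_i(\pi)-\min_{t'\le t}\langle h_i,\pi(t')\rangle\Big)_+\alpha_i\qquad(0\le n\le\varepsilon_i(\pi)).\tag{2}$$
Reversing a word and negating its letters gives an involution $\pi\mapsto\pi^*$ that exchanges $e_i$ and $f_i$.

**The adjoint KR crystal.** Put $\mathcal B_l=\bigsqcup_{k=0}^l\mathcal B(k\theta)$. Consider extensions of this $I_0$-crystal by operators $e_0,f_0$, where $f_0$ adds $\theta$ to the weight. Call an extension *regular* if its restriction to each pair $\{0,i\}$ is the crystal of a finite-dimensional module.

The KR module $W^{1,l}$ restricts to $\bigoplus_{k\le l}V(k\theta)$ [Ch, He]. It has a crystal pseudobase by [KMN2, Prop. 3.4.5]; see also [Ko, §1]. Its crystal is therefore a regular extension of $\mathcal B_l$.

**Perfect crystals** [KMN1, §4]; see also [HK, Ch. 10]. Let $\mathcal B$ come from a crystal pseudobase of a finite-dimensional $U_q'(\mathfrak g)$-module. It is *perfect of level $l$* if the following hold.

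- **(P1)** $\mathcal B\otimes\mathcal B$ is connected.
- **(P2)** Some weight $\nu$ has multiplicity one, and all weights lie in $\nu-\sum_{i\in I_0}\mathbb N\alpha_i$.
- **(P3)** Every $\varepsilon(\pi)$ has level at least $l$.
- **(P4)** Each dominant $\lambda$ of level $l$ equals $\varepsilon(\pi)$ for exactly one $\pi$, and equals $\varphi(\pi')$ for exactly one $\pi'$.

A perfect crystal has an *energy function* $H:\mathcal B\otimes\mathcal B\to\mathbb Z$, unique up to an additive constant. It is constant on $I_0$-components. The operator $e_0$ raises $H$ by one when it acts on the left factor, and lowers $H$ by one when it acts on the right.

Suppose that $\varepsilon(\pi_\lambda)=\varphi(\pi_\lambda)=\lambda$ has level $l$. Then $\mathcal B(\lambda)$ is isomorphic to the crystal $\mathcal P(\lambda)$ of sequences $\cdots\otimes\pi_1\otimes\pi_0$ with $\pi_k=\pi_\lambda$ for $k\gg0$. Such a sequence has weight
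$$\lambda+\sum_k\operatorname{wt}\pi_k-\sum_k(k+1)\big(H(\pi_{k+1}\otimes\pi_k)-H(\pi_\lambda\otimes\pi_\lambda)\big)\delta.\tag{3}$$

### 2.3 The perfect crystals

A path is *$J$-highest* if $\varepsilon_j=0$ for all $j\in J$. For $j\in N$ with $a_{1j}=a_{j1}=-1$, put $\zeta_j=\theta-\alpha-\alpha_j\in\Gamma_1$.

**Proposition 1.** *Every $J$-highest path has the form*
$$\xi=(-\theta)^x\,(-\alpha)^v\,\beta^{(b-s)_+}\,\alpha^{(s-b)_+/2}\,(\alpha+\beta)^{\min(b,s)}\,\zeta_j^{\,c}\,(\theta-\alpha)^u\,\theta^y,\tag{4}$$
*where $v=p+c+\min(b,s)+\frac12(s-b)_+$, the root $\beta\in\Gamma_0$ is $J$-dominant, and $x,p,s,u,y,b,c\ge0$. We take $b=0$ if there is no such $\beta$, and $c=0$ if there is no $\zeta_j$. Moreover:*

1. *The numbers $x,y$ are integers, and $p,s,u$ have a common fractional part $\tau$. Call $(b\beta,c\zeta_j,\tau)$ the* core *of $\xi$.*
2. *For a core that occurs, every choice of $x,y\in\mathbb N$ and $p,s,u\in\tau+\mathbb N$ gives a $J$-highest path.*
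3. *The $\mathfrak g_J$-weight of $\xi$ determines the core and $p+u$.*

Outside the proof of this proposition we subtract $\tau$ from $p,s,u$. A $J$-highest element of $\mathcal B_l$ is then a core together with $(x,p,s,u,y)\in\mathbb N^5$, subject to
$$r:=l-\deg\xi\ge0,\qquad\text{where}\quad \deg\xi=x+p+s+u+y+d,\quad d=3\tau+b+2c.$$

**Theorem A.** *The crystal $\mathcal B_l$ has exactly one regular extension. In it, $f_0$ commutes with $e_j,f_j$ for $j\in J$ and preserves the core of a $J$-highest path $\xi$. Put $z=x-y$ and consider the table*

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $T_i$ | $0$ | $z$ | $z+p-s$ | $z+p-u$ | $2z+p-u$ |
| move $i$ | $r\to y$ | $x\to s$ | $p\to u$ | $s\to y$ | $x\to r$ |

*in which a move transfers one unit from the first coordinate to the second. Then $\varphi_0(\xi)=r+\max_iT_i$. If this number is positive, $f_0$ performs move $i$, where $i$ is the least index with $T_i$ maximal.*

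The moves do not depend on $l$, and $f_0\xi=0$ only when move 1 would produce degree $l+1$. Hence $\mathcal B_{l-1}$ is a full subgraph of $\mathcal B_l$.

**Theorem B.** *The crystal $\mathcal B_l$ is perfect of level $l$. For dominant $\lambda$ of level $l$, the curve*
$$\pi_\lambda(t)=[\bar\lambda-t\theta]-\bar\lambda,\qquad 0\le t\le(\theta,\bar\lambda),$$
*is an element of $\mathcal B_l$ with $\varepsilon(\pi_\lambda)=\varphi(\pi_\lambda)=\lambda$. Here $[\nu]$ is the dominant element of $W_0\nu$.*

**Theorem C.** *Normalize $H$ by $H(\emptyset\otimes\emptyset)=0$. Each $I_0$-component of $\mathcal B_l\otimes\mathcal B_l$ has a highest element $\theta^n\otimes\xi$ with $\xi$ $J$-highest. Put $k=\deg\xi$ and $M=y-x+\max(0,u-s,u-p)$. On this component,*
$$H=\max\big\{\,|n-k|,\ \ n-k+(\theta,\operatorname{wt}\xi),\ \ (n-k)_++M\,\big\}.$$
*Furthermore, $H(\pi_\lambda\otimes\pi_\lambda)=0$ for every dominant $\lambda$ of level $l$.*

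### 2.4 Young walls

Regard $\sum c_i\alpha_i$, with $c_i\in\mathbb N$, as a column containing $c_i$ blocks of colour $i$. The *layer* of $\gamma\in\Gamma$ is the column $\delta-\gamma$. A path $\pi=\gamma_1^{t_1}\gamma_2^{t_2}\cdots\in\mathcal B_l$ is then a nested family of layers of thicknesses $t_1,t_2,\dots$, completed by empty layers to total thickness $l$. Fractional thicknesses represent split blocks.

A *slice* is a pair $(\pi,n)\in\mathcal B_l\times\mathbb Z$, regarded as the layers of $\pi$ together with $n-\deg\pi$ copies of the column $\delta$. Its blocks add up to $n\delta-\operatorname{wt}\pi$, so $n$ is its number of $0$-blocks. Put
$$f_i(\pi,n)=(f_i\pi,n+\delta_{i0}),\qquad e_i(\pi,n)=(e_i\pi,n-\delta_{i0}).$$
Thus $f_i$ adds exactly one $i$-block. For $i=0$ it may also redistribute the other blocks.

Let $\lambda$ be dominant of level $l$. The *ground-state wall* has all slices equal to $(\pi_\lambda,l)$. A *Young wall* is a sequence of slices $Y=(\pi_k,n_k)_{k\ge0}$, arranged from right to left, which agrees with the ground-state wall for $k\gg0$. It is *proper* if
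$$n_k-n_{k+1}\ge H(\pi_{k+1}\otimes\pi_k)\qquad\text{for all }k\ge0.$$
Since $H\ge0$, this implies $n_0\ge n_1\ge\dots\ge l$. A proper wall is *reduced* if removing a column $\delta$ from any one slice destroys properness.

The weight of $Y$ is $\lambda$ minus the blocks added to the ground state:
$$\operatorname{wt}Y=\lambda-\sum_k\big((n_k-l)\delta-\operatorname{wt}\pi_k\big).$$

The operators are given by the usual signature rule. Under slice $k$ write $\varepsilon_i(\pi_k)$ ones followed by $\varphi_i(\pi_k)$ zeros, and cancel all pairs $01$. Then $e_i$ acts on the slice of the rightmost remaining $1$, and $f_i$ acts on the slice of the leftmost remaining $0$. If there is no such symbol, the result is zero.

**Theorem D.** *The proper walls form an affine crystal $\mathcal Z(\lambda)$, and the reduced ones form a subcrystal $\mathcal Y(\lambda)$. We have*
$$\mathcal Y(\lambda)\cong\mathcal B(\lambda),\qquad \mathcal Z(\lambda)\cong\bigsqcup_{\nu\text{ a partition}}\mathcal B(\lambda-|\nu|\delta).$$

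## 3. The $J$-highest paths

Two elements of $\Gamma$ that are not proportional have inner product $0$ or $\pm1$. The only dominant element of $\Gamma$ is $\theta$. So a $J$-dominant $\gamma\in\Gamma_0\cup\Gamma_1$ has $(\alpha,\gamma)=-1$, and then $\gamma+\alpha\in\Gamma$. It follows that $\theta-\alpha$ is the only $J$-dominant element of $\Gamma_1$. Thus $\Gamma_1$ is a single $W_J$-orbit, with least element $\alpha$ and greatest element $\theta-\alpha$.

We identify the $\mathfrak g_J$-weight of a vector with its projection to $\theta^\perp$. Both $-\alpha$ and $\theta-\alpha$ project to
$$\varpi=\tfrac12\theta-\alpha.$$
This weight is $J$-dominant, and $-w_J\varpi=\varpi$.

For $\gamma\in\Gamma_0\cup\Gamma_1$ put $\hat\gamma=\gamma-(\theta,\gamma)\alpha$. Call $\gamma$ *good* if $\hat\gamma$ is $J$-dominant.

**Lemma 2.**

(a) *If $\gamma'$ is good, $\gamma'\preceq\gamma$, $j\in J$ and $\langle h_j,\gamma\rangle<0$, then $\langle h_j,\hat\gamma'\rangle=0$.*

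(b) *A root $\gamma\in\Gamma_1$ is good if and only if $\langle h_j,\gamma\rangle\ge0$ for all $j\in J\setminus N$. In particular, a good $\gamma\in\Gamma_1\setminus\{\theta-\alpha\}$ has $\langle h_j,\gamma\rangle<0$ for some $j\in N$.*

(c) *The good roots are $\beta,\ \alpha,\ \alpha+\beta,\ \zeta_j,\ \theta-\alpha$, where $\beta\in\Gamma_0$ is $J$-dominant. Their inner products with $\alpha$ are $-1,2,1,0,-1$ respectively.*

(d) *If $\gamma\in\Gamma_0$ and $\gamma\succ-\alpha$, then $\langle h_j,\gamma\rangle\ge0$ for all $j\in N$.*

*Proof.* (a) If $\gamma'\in\Gamma_0$, then $\theta+\hat\gamma'$ is dominant and orthogonal to $\theta-\gamma'\in\sum_{I_0}\mathbb N\alpha_i$. If $\gamma'\in\Gamma_1$, then $\theta+\hat\gamma'$ is $J$-dominant and orthogonal to $\theta-\alpha-\gamma'\in\sum_J\mathbb N\alpha_i$.

In either case, $\langle h_j,\hat\gamma'\rangle>0$ would imply that $\gamma'$ has the same $\alpha_j$-coefficient as $\theta$. This is impossible, because $\gamma'\preceq\gamma\prec s_j\gamma\preceq\theta$.

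(b) The roots $\gamma$ and $\alpha$ have equal length, and neither is proportional to $\alpha_j$. So for $j\in N$ we have $|\langle h_j,\gamma\rangle|\in\{0,|a_{j1}|\}$, and $\langle h_j,\hat\gamma\rangle\ge0$ holds automatically. For $j\in J\setminus N$ we have $\langle h_j,\hat\gamma\rangle=\langle h_j,\gamma\rangle$.

(c) The listed roots are good. Conversely, let $\gamma\in\Gamma_1$ be good. If $(\alpha,\gamma)$ is $2$ or $-1$, then $\gamma$ is $\alpha$ or $\theta-\alpha$. If it is $1$, then $\hat\gamma=s_1\gamma$ is a $J$-dominant element of $\Gamma_0$.

If $(\alpha,\gamma)=0$, choose $j\in N$ as in (b). Then $(\alpha,s_j\gamma)<0$, so $\gamma=s_j(\theta-\alpha)$. Now $0=(\alpha,\gamma)=a_{1j}a_{j1}-1$, and hence $\gamma=\zeta_j$.

(d) A chain from $-\alpha$ to $\gamma$ begins with a step to $-\alpha+\chi\beta'$, where $\beta'$ is a positive root and $\chi=\langle\beta'^\vee,\alpha\rangle>0$. Hence $\beta'$ involves $\alpha$. Since $\gamma\in\Gamma_0$, we must have $\chi=1$, so $\beta'\ne\alpha$. The support of $\beta'$ is connected, so it meets $N$.

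Thus $\gamma$ is a positive root of $\mathfrak g_J$ whose support meets $N$, and $(\alpha,\gamma)=-1$. If $\langle h_j,\gamma\rangle<0$ for some $j\in N$, then $(\alpha,s_j\gamma)<-1$. This is impossible for $s_j\gamma\in\Gamma_0$. ∎

**Proof of Proposition 1.** A path $\xi$ is $J$-highest exactly when $\xi(t)$ is $J$-dominant for all $t$.

*Step 1: every letter of a $J$-highest path is $\pm\theta$, $-\alpha$, or good.* The first letter from $\Gamma_{-1}$ must be $J$-dominant, so it is $-\alpha$.

Let $\beta$ be the first letter from $\Gamma_0$. If $-\alpha$ does not occur, $\beta$ must be $J$-dominant. If $-\alpha$ occurs, we still need $\langle h_j,\beta\rangle\ge0$ for $j\in J\setminus N$, and Lemma 2(d) deals with $j\in N$. A $J$-dominant element of $\Gamma_i$ is maximal in $\Gamma_i$. So there are no further letters from $\Gamma_{-1}$ or $\Gamma_0$.

Suppose that $\gamma$ is the first letter from $\Gamma_1$ that is not good. Then $\langle h_j,\gamma\rangle<0$ for some $j\in J\setminus N$. Some earlier letter $\gamma'$ must have $\langle h_j,\gamma'\rangle>0$. This letter is good and satisfies $\langle h_j,\hat\gamma'\rangle>0$, contrary to Lemma 2(a).

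*Step 2: the form* (4). Consider any path with letters as in Step 1. Its letters increase in the dominance order. Distinct $J$-dominant roots in $\Gamma_0$ have disjoint supports, so the letters of the forms $\beta$ and $\alpha+\beta$ involve only one $\beta$. Likewise, at most one $\zeta_j$ occurs, and $\beta$ and $\alpha$ do not both occur. Within $\Gamma_1$, the value of $(\alpha,\cdot)$ weakly decreases along the word.

Let $b$ be the total exponent of $\beta$ and $\alpha+\beta$. Let $s$ be the exponent of $\alpha+\beta$ plus twice that of $\alpha$. Then the path has the form (4), with $p$ possibly negative.

We claim that such a path is $J$-highest if and only if $p\ge0$. After the letter $-\alpha$, the $\mathfrak g_J$-weight of $\xi(t)$ is a nonnegative combination of the $\hat\gamma$ plus a multiple of $\varpi$ with coefficient at least $p$. So $p\ge0$ is sufficient.

Conversely, let $\gamma$ be the last letter from $\Gamma_1\setminus\{\theta-\alpha\}$. If there is none, then $p=v\ge0$. Otherwise choose $i\in N$ with $\langle h_i,\gamma\rangle<0$. By Lemma 2(a), at the end of the letter $\gamma$ we have $\langle h_i,\xi(t)\rangle=p|a_{i1}|$. So $p\ge0$ is necessary.

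*Step 3: part 1.* The only element covering $-\theta$ is $\alpha-\theta$, and the only element covered by $\theta$ is $\theta-\alpha$. Both relations have label $1$. Hence $x,y\in\mathbb Z$. From (4),
$$\begin{aligned}\deg\xi&=x+p+s+u+y+b+2c,\\ (\theta,\operatorname{wt}\xi)&=2y-2x+u-p,\\ (\alpha,\operatorname{wt}\xi)&=y-x-2p-u-b-2c.\end{aligned}\tag{5}$$
All three numbers are integers. The second gives $p\equiv u\pmod 1$. The sum of the first and third gives $s\equiv p\pmod1$.

*Step 4: part 2.* Changing one of $x,p,u,y$ by $\pm1$ changes a single exponent by $\pm1$. If no letter appears or disappears, the break times are unchanged modulo $1$. If a letter disappears, we concatenate the two adjacent chains.

If a letter appears, it is inserted at an integer time, so only the order of the letters has to be checked. This is clear for $\pm\theta$ and $\theta-\alpha$. For $-\alpha$ it follows from $-\alpha\prec s_{\alpha+\beta}(-\alpha)=\beta$ and $-\alpha\prec\alpha$. Thus $x,p,u,y$ can be varied freely.

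The function $(\alpha,\xi(t))$ falls along the first three letters of (4). It then rises by $s$, stays constant, falls by $u$, and rises by $y$.

If $s>u$, then $f_1$ reflects the first unit of the rise by $s$, turning $\alpha$ into $-\alpha$ and $\alpha+\beta$ into $\beta$. This lowers $s$ by one and preserves $x,u,y,b,c$ and the degree. It therefore raises $p$ by one. If $s\le u$, then $f_1$ turns one unit of $\theta$, if there is one, into $\theta-\alpha$. In summary,
$$\varphi_1(\xi)=y+(s-u)_+,\qquad f_1\text{ performs }\begin{cases}s\to p&\text{if }s>u,\\ y\to u&\text{if }s\le u.\end{cases}\tag{6}$$

If $s\ge u$ and $p\ge1$, then $e_1$ reflects the last unit of the initial descent, and so performs $p\to s$. Taking $u=\tau$, we can therefore also vary $s$ freely.

*Step 5: part 3.* The $\mathfrak g_J$-weight of $\xi$ is
$$\mu=(p+u)\varpi+\mu',\qquad\mu'=b\beta+c(2\varpi-\alpha_j).\tag{7}$$
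The weight $\mu'$ is $J$-dominant, and $\langle h_i,\mu'\rangle=0$ for some $i\in N$. Indeed, if $c>0$, Lemma 2(a) with $\gamma=\zeta_j$ shows that $i=j$ works. If $c=0<b$, apply Lemma 2(a),(b) to $\alpha+\beta$. Hence
$$p+u=\min_{i\in N}\langle h_i,\mu\rangle/|a_{i1}|,$$
and $\mu$ determines $\mu'$.

We have $(\varpi,\varpi)=\frac32$ and $(\varpi,\beta)=(\varpi,\alpha_j)=1$. When $bc>0$ we also have $(\beta,\alpha_j)=0$, as just shown. Therefore
$$(\varpi,\mu')=b+2c,\qquad(\mu',\mu')=b^2+(b+2c)^2.\tag{8}$$
This determines $b$ and $c$. If $c>0$, then $j$ is the only element of $N$ with $\langle h_j,\mu'\rangle=0$. Then $b\beta$ is determined by (7). Finally, $\tau\equiv-(p+u+b+2c)\pmod1$ by (5). ∎

For a $J$-highest path $\xi$, let $\xi^\dagger$ be the $J$-highest element in the $J$-component of $\xi^*$.

**Lemma 3.** *The involution $\dagger$ preserves the core and $s$. It exchanges $x$ with $y$, and $p$ with $u$.*

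*Proof.* The map $-w_J$ fixes $\varpi$ and $\beta$. It also fixes $\alpha_j$ for $j\in N$, since $j$ is the only node of its component with $\langle h_j,\varpi\rangle\ne0$. By (7), $\xi^\dagger$ has $\mathfrak g_J$-weight $-w_J\mu=\mu$. So the core and $p+u$ are preserved.

The operators $e_j$, $j\in J$, do not change the exponents of $\pm\theta$, so $x$ and $y$ are exchanged. The degree is preserved and $(\theta,\operatorname{wt})$ is negated. The rest follows from (5). ∎

**Lemma 4.** *Let $i\ne j$ lie in $I_0$. The successive differences of the sequence $\varepsilon_j(e_i^n\pi)$ lie in $[0,|a_{ji}|]$. A difference that follows a positive difference equals $|a_{ji}|$.*

*Proof.* By (2), $\varepsilon_j(e_i^n\pi)=\max_t\big(-\langle h_j,\pi(t)\rangle+|a_{ji}|\,(n-F(t))_+\big)$ for a function $F\ge0$ independent of $n$. This equals $\max(\varepsilon_j(\pi),\,n|a_{ji}|+\text{const})$. ∎

## 4. Proof of Theorem A

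A regular extension exists by §2.2. In any regular extension, $e_0$ and $f_0$ commute with the operators indexed by $J$. So it suffices to determine them on $J$-highest paths.

Fix a core. Let $X$ be the set of $J$-highest elements of $\mathcal B_l$ with this core, and let $X_a\subset X$ be the subset where $p+u=a$. By Proposition 1(3), every regular extension preserves each $X_a$. By (6), $f_1X_a\subset X_{a+1}\cup\{0\}$.

Let $g$ be the operator on $X$ described in Theorem A. We show that $f_0=g$. The strategy of determining $0$-arrows from rank two restrictions was used for $D_4^{(3)}$ in [KMOY].

### 4.1 The operator $g$ is a tensor product rule

Put
$$A=r+z_-,\qquad B=s+z_+,\qquad C=s+z_-,\qquad D=r+z_+,\qquad m=\min(x,y).$$
Then $A+B=C+D=L$, where $L=l-d-a-2m$. Write $[i,i']$ for the element with $\varepsilon=i$ and $\varphi=i'$ of the irreducible $\mathfrak{sl}_2$-crystal $\mathcal B(i+i')$. For fixed $a$ and $m$, the map
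$$\xi\longmapsto[A,B]\otimes[u,p]\otimes[C,D]\tag{9}$$
is a bijection onto $\mathcal B(L)\otimes\mathcal B(a)\otimes\mathcal B(L)$. Its inverse is given by $z=D-A$, $r=\min(A,D)$ and $s=\min(B,C)$. The weight of the image is $2z+p-u=\langle h_0,\operatorname{wt}\xi\rangle$.

By the tensor product rule, $\varphi$ of the image is the largest of the three numbers
$$D=r+\max(T_1,T_2),\qquad D-C+p=r+T_3,\qquad D-C+p-u+B=r+\max(T_4,T_5).$$
The lowering operator acts on the right, middle or left factor according as the first maximal number is the first, second or third.

Acting on the right factor is move 1 if $z\le0$ and move 2 if $z>0$. Acting on the middle factor is move 3. Acting on the left factor is move 4 if $z\le0$ and move 5 if $z>0$.

Thus $g$ is the lowering operator of (9). By Lemma 3, $\dagger$ reverses the sequence $(A,B,u,p,C,D)$, so it exchanges $g$ and its partial inverse $g^{-1}$.

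### 4.2 A common recursion

Let $f_0$ be the lowering operator of some $\mathfrak{sl}_2$-crystal structure on $X$ that preserves each $X_a$. For a $0$-string $\Sigma$, let $\Sigma_i$ be its element with $\varphi_0=i$. The *length* of $\Sigma$ is its number of arrows. Consider the following property.

**(S)** Each string $\Sigma$ has parameters $\sigma,\rho\in\mathbb N$, with $\rho$ at most its length. If $\rho>0$ there is a string $R\Sigma$ with parameters $(\sigma,\rho-1)$. If $\sigma>0$ there is a string $S\Sigma$ with parameters $(\sigma-1,\rho)$. These satisfy $RS\Sigma=SR\Sigma$ when $\sigma\rho>0$, and
$$\varphi_1(\Sigma_i)=\sigma+(\rho-i)_+,\qquad f_1\Sigma_i=\begin{cases}(R\Sigma)_i&\text{if }i<\rho,\\(S\Sigma)_{i+1}&\text{if }i\ge\rho,\ \sigma>0.\end{cases}$$

**Lemma 5.** *Property* (S) *holds for every regular extension, and it holds for $g$.*

*Proof.* In a regular extension, a $\{0,1\}$-component is a crystal of semistandard tableaux of some shape $(\lambda_1,\lambda_2)$ in the letters $1,2,3$. Here $f_0$ changes a $1$ into a $2$, and $f_1$ changes a $2$ into a $3$. The $0$-strings are indexed by the shape $(\mu_1,\mu_2)$ occupied by the letters $1,2$.

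The signature rule gives (S) with $\sigma=\mu_2$ and $\rho=\mu_1-\lambda_2$. The property passes to $X$, which is a union of $0$-strings stable under $f_1$. We note for later use that $(\sigma,\rho)$ indexes the $0$-strings of a component by the lattice points of a rectangle.

For $g$, put
$$\kappa=\min(B,u),\qquad w=p+B-\kappa,\qquad\omega=\min(w,C).$$
The first two factors of (9) form an element with $\varphi=w$ in a string of length $L+a-2\kappa$. By the Clebsch–Gordan rule, a $g$-string is determined by its label $(m,L,\kappa,\omega)$. Its length is $2L+a-2\kappa-2\omega$, and $\varphi_0=D+w-\omega$. Define
$$\sigma=m+(\omega-\kappa)_+,\qquad\rho=L-\max(\kappa,\omega).$$
Since $\omega\le w\le L+a-2\kappa$, the length is at least $L-\omega\ge\rho$.

Now rewrite (6).

- If $s>u$, then $f_1$ lowers $B,C$ and raises $p$.
- If $s\le u$ and $z<0$, then $f_1$ lowers $A,C$ and raises $u$.
- If $s\le u$ and $z\ge0$, then $f_1$ lowers $m$ and raises $B,D,u$. It gives zero if $m=0$.

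In the first two cases $C>\kappa$, and $m,\kappa,w,D$ are unchanged. In the third case $C\le\kappa$, the number $\kappa$ rises by one, and $w,C$ are unchanged. Hence $\varphi_1=m+(C-\kappa)_+$, and $f_1$ acts as follows.

| case | new label | change of $\varphi_0$ |
|---|---|---|
| $C>\max(\kappa,w)$ | $(m,L-1,\kappa,\omega)$ | $0$ |
| $\kappa<C\le w$ | $(m,L-1,\kappa,\omega-1)$ | $+1$ |
| $C\le\kappa$ | $(m-1,L+1,\kappa+1,\omega)$ | $+1$ |

We have $\rho-\varphi_0=C-w-(\kappa-\omega)_+$. This equals $C-\max(\kappa,w)$ if $w<C$, and it is at most $0$ otherwise. So the first row is exactly the case $\varphi_0<\rho$. It also follows that $\varphi_1=\sigma+(\rho-\varphi_0)_+$ in each row.

The first row defines $R$. We have $\omega>\kappa$ in the second row and $\omega\le\kappa$ in the third, so these two rows together define a map $S$ on labels. The maps $R$ and $S$ commute, and they change $(\sigma,\rho)$ as required. ∎

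**Lemma 6.** *Assume* (S). *If $\xi\in X_a$ and $\varphi_1(\xi)>0$, then $f_0\xi$ is determined by the $0$-arrows in $X_{a+1}\cup X_{a+2}$.*

*Proof.* Write $\xi=\Sigma_i$ and $\xi_1=f_1\xi$. Let $\rho_1$ be the second parameter of the string of $\xi_1$. It is the difference between the values of $\varphi_1$ at the two ends of that string. By (S), $i=\rho$ if and only if $\varphi_0(\xi_1)=\rho_1+1$. So the $0$-arrows in $X_{a+1}$ decide whether $i=\rho$.

If $i\ne\rho$, then (S) gives $f_0\xi=e_1f_0\xi_1$. If $i=\rho$, then
$$f_0\xi=e_1^2e_0f_1f_0^2\,\xi_1.$$
Indeed, both sides vanish if $\rho=0$. If $\rho>0$, then $f_1^2f_0\xi=(SR\Sigma)_\rho$ and $f_1f_0^2\xi_1=(RS\Sigma)_{\rho-1}$. ∎

The two identities in this proof are Stembridge's relations [St].

### 4.3 A monotonicity property

If $f_0$ defines a regular extension, then so does $\pi\mapsto(e_0(\pi^*))^*$. On $X$ this *dual* extension is $\xi\mapsto(e_0(\xi^\dagger))^\dagger$. Put
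$$\psi(\xi)=\varphi_1(\xi^\dagger)=x+(s-p)_+.$$

**Lemma 7.** *In a regular extension, let $\xi\in X$ and $\xi'=f_0\xi\neq0$. Denote the coordinates of $\xi'$ by primes. Then*
$$\varphi_1(\xi')\le\varphi_1(\xi)+1,\qquad\min(s,u)\le\min(s',u'),$$
$$\psi(\xi)\le\psi(\xi')+1,\qquad\min(s',p')\le\min(s,p).$$

*Proof.* The second line is the first line applied to the dual extension. The inequality for $\varphi_1$ follows from (S).

By (6) and Proposition 1(2), $\xi$ is the image under $f_1$ of a $J$-highest path exactly when $u>s$ or $p>0$. The preimage is obtained by $u\to y$ if $u>s$, and by $p\to s$ otherwise. Since $f_1$ preserves $J$-highest paths, the largest $n$ for which $e_1^n\xi$ is a $J$-highest path is
$$p+(u-s)_+=a-\min(s,u).$$
The inequality for $\varphi_1$ gives $\varepsilon_1(\xi)\ge\varepsilon_1(\xi')$. It therefore suffices to prove
$$\varepsilon_j(e_1^n\xi)\le\varepsilon_j(e_1^n\xi')\qquad(j\in J,\ n\le\varepsilon_1(\xi')).\tag{10}$$

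Work in the $\{0,1\}$-component of $\xi$. The function $\varepsilon_j$ is constant on $0$-strings. Let $E(\sigma,\rho)$ be its value on the string with parameters $(\sigma,\rho)$. We claim that
$$E(\sigma+1,\rho)\le E(\sigma,\rho+1)\tag{11}$$
whenever both strings exist.

Adjacent strings of the rectangle are joined by a $1$-arrow. By Lemma 4, raising either parameter therefore raises $E$ by an amount in $[0,|a_{j1}|]$. This proves (11) if $E(\sigma+1,\rho)=E(\sigma,\rho)$.

Otherwise, observe that some $1$-string visits $(\sigma,\rho)$, $(\sigma+1,\rho)$, $(\sigma+1,\rho+1)$ consecutively. To see this, apply $f_1$ twice to the element with $\varphi_0=\rho$ in the last of these strings. Lemma 4 now gives
$$E(\sigma+1,\rho)+|a_{j1}|=E(\sigma+1,\rho+1)\le E(\sigma,\rho+1)+|a_{j1}|,$$
which proves (11).

By (S), $e_1^n\Sigma_i$ lies on the string $(\sigma+n',\rho+n-n')$, where $n'=\min(n,(i-\rho)_+)$. Replacing $i$ by $i+1$ raises $n'$ by $0$ or $1$. So (11) implies (10). ∎

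### 4.4 End of the proof

We prove that $f_0=g$ on $X_a$ by downward induction on $a$, for all regular extensions at once. For large $a$ the set $X_a$ is empty. By Lemmas 5 and 6 and by duality, the induction hypothesis gives, on $X_a$,
$$f_0\xi=g\xi\ \text{ if }\varphi_1(\xi)>0,\qquad e_0\xi'=g^{-1}\xi'\ \text{ if }\psi(\xi')>0.\tag{12}$$

Let $\xi'=f_0\xi\ne0$ lie in $X_a$. We show that $g\xi=\xi'$. By (12) we may assume $\varphi_1(\xi)=\psi(\xi')=0$. This means
$$y=x'=0,\qquad s\le u,\qquad s'\le p'.$$
Lemma 7 gives
$$s=\min(s,u)\le\min(s',u')\le s'=\min(s',p')\le\min(s,p)\le s.$$
Hence $s=s'\le\min(p,u,p',u')$. Lemma 7 also gives $x,y'\in\{0,1\}$. Comparing weights gives $p'-y'=p+x-1$. There are four cases.

- **$x=y'=0$.** Then $p'=p-1\ge s$. The first maximal term is $T_3=p-s$, so $g\xi=\xi'$.
- **$x=1$ and $u=s$.** Then $u'\ge u$, so $p'\le p$. This forces $y'=0$ and $p'=p$. The only maximal term is $T_5$, so $g\xi=\xi'$.
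- **$x=1$ and $u>s$.** Then $g$ performs move 2 if $p=s$, and move 3 if $p>s$. In both cases $\psi(g\xi)>0$. By (12), $e_0g\xi=\xi$, so $g\xi=\xi'$.
- **$y'=1$.** This is the case $x=1$ for the dual extension.

Thus every $f_0$-arrow in $X_a$ is a $g$-arrow. Both operators define $\mathfrak{sl}_2$-crystals on $X_a$ with the same weights. They therefore have the same number of strings, and so the same number of arrows. Hence $f_0=g$. ∎

## 5. Proof of Theorem B

Condition (P2) holds with $\nu=l\theta$.

**Condition (P1).** Theorem A gives $\varphi_0(\theta^n)=l-n$ and $\varepsilon_0(\theta^n)=l+n$, and $e_0\theta^n=\theta^{n-1}$ for $n\ge1$. Put $t=(\varepsilon_0(\xi)+n-l)_+$. Then
$$e_0^{t+n}(\theta^n\otimes\xi)=\emptyset\otimes e_0^t\xi,\qquad e_0^k(\emptyset\otimes\theta^k)=\emptyset\otimes\emptyset.\tag{13}$$
In the first identity $e_0$ acts $t$ times on the right and then $n$ times on the left. In the second it always acts on the right.

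Every element of $\mathcal B_l\otimes\mathcal B_l$ is $I_0$-connected to some $\theta^n\otimes\xi$. Every $\emptyset\otimes\pi$ is $I_0$-connected to $\emptyset\otimes\theta^{\deg\pi}$. So (13) proves (P1).

**Condition (P3).** Let $\pi$ have degree $k$. Let $\xi$ be the $J$-highest element of its $J$-component, with coordinates $x,p,s,u,y$ and $\mathfrak g_J$-weight $\mu$. Let $\bar\varepsilon,\bar\varphi$ be the restrictions of $\varepsilon(\pi),\varphi(\pi)$ to $\mathfrak g_0$. We claim that
$$(\theta,\bar\varepsilon+\bar\varphi)\ \ge\ 2k+|s-u|+|s-p|.\tag{14}$$

By Lemma 4 and the involution $*$, the operators $f_j$ with $j\in J$ do not decrease $\varphi_1$. Hence
$$\varphi_1(\pi)\ge y+(s-u)_+,\qquad\varepsilon_1(\pi)=\varphi_1(\pi^*)\ge x+(s-p)_+.$$

Write $V_J(\cdot)$ for irreducible $\mathfrak g_J$-modules. By the tensor product rule, $V_J(\bar\varphi)$ occurs in $V_J(\bar\varepsilon)\otimes V_J(\mu)$. So $V_J(\mu)$ occurs in $V_J(\bar\varepsilon)^*\otimes V_J(\bar\varphi)$. Since $\varpi=-w_J\varpi$ is $J$-dominant, (7) and (8) give
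$$(\varpi,\bar\varepsilon+\bar\varphi)\ge(\varpi,\mu)=\tfrac32(p+u)+d.$$
Now $\theta=2\alpha+2\varpi$, so the left side of (14) is at least
$$2x+2y+2(s-u)_++2(s-p)_++3(p+u)+2d.$$
This equals the right side of (14).

By (9), $\varepsilon_0(\pi)\ge A\ge l-k$ and $\varphi_0(\pi)\ge D\ge l-k$. The weights $\varepsilon(\pi)$ and $\varphi(\pi)$ have the same level. By (14) this level is at least $l$, which proves (P3). If the level equals $l$, then
$$\varepsilon_0(\pi)=\varphi_0(\pi)=l-k,\qquad(\theta,\bar\varepsilon)=(\theta,\bar\varphi)=k.\tag{15}$$

**Uniqueness in (P4).** Let $\varepsilon(\pi)=\lambda$ have level $l$, and put $\nu=\bar\varphi$. By (15), $k=\deg\pi=(\theta,\bar\lambda)=(\theta,\nu)$. For given $\nu$, the number of such $\pi$ is at most the multiplicity of $V(\nu)$ in $V(\bar\lambda)\otimes V(k\theta)$. This equals the multiplicity of $V(k\theta)$ in $V(\bar\lambda)^*\otimes V(\nu)$.

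On the latter module the largest eigenvalue of the coroot $\theta^\vee$ is $2k$. Its eigenspace is $U^*\otimes U'$, where $U$ is the bottom eigenspace of $V(\bar\lambda)$ and $U'\cong V_J(\nu)$ is the top eigenspace of $V(\nu)$. The reflection $s_\theta$ exchanges top and bottom and preserves $\mathfrak g_J$-weights. Hence $U\cong V_J(\bar\lambda)$.

A highest weight vector of weight $k\theta$ is a $\mathfrak g_J$-invariant in $U^*\otimes U'$. By Schur's lemma the multiplicity is at most one, and it vanishes unless $\nu$ and $\bar\lambda$ have the same $\mathfrak g_J$-weight. Since also $(\theta,\nu)=(\theta,\bar\lambda)$, we get $\nu=\bar\lambda$.

So there is at most one $\pi$ with $\varepsilon(\pi)=\lambda$, and it has $\varphi(\pi)=\lambda$. If $\varphi(\pi')=\lambda$, then $\varepsilon(\pi')$ has level $l$, and the same argument gives $\varepsilon(\pi')=\varphi(\pi')=\lambda$.

**Existence in (P4).** We use the folding construction from Littelmann's proof of the PRV conjecture [Li1]. Put $k=(\theta,\bar\lambda)\le l$. Start at $\pi(0)=0$ with velocity $\gamma=-\theta$. Whenever $\langle h_i,\bar\lambda+\pi(t)\rangle=0$ and $\langle h_i,\gamma\rangle<0$ for some $i\in I_0$, replace $\gamma$ by $s_i\gamma$. Each replacement is a covering relation in $\Gamma$, so there are finitely many. The point $\bar\lambda+\pi(t)$ stays dominant and conjugate to $\bar\lambda-t\theta$. The resulting curve is therefore $\pi_\lambda$.

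We show by induction that $\pi(t)-t\gamma$ lies in the root lattice. This vector is constant between replacements. At a replacement with label $\chi=-\langle h_i,\gamma\rangle$ we have
$$t\chi=\langle h_i,\bar\lambda+\pi(t)-t\gamma\rangle\in\mathbb Z,$$
and the vector changes by $-t\chi\alpha_i$. This completes the induction. It also shows that $\pi_\lambda$ is a path of degree $k$.

Since $\bar\lambda-k\theta=s_\theta\bar\lambda$, the path $\pi_\lambda$ has weight zero. Dominance of $\bar\lambda+\pi_\lambda(t)$ gives $\varphi_i(\pi_\lambda)=\varepsilon_i(\pi_\lambda)\le\langle h_i,\lambda\rangle$ for $i\in I_0$. Every fundamental weight of $\mathfrak g_0$ has positive inner product with $\theta$. So (14) forces equality for all $i\in I_0$, and it forces $p=s=u$.

By (5), weight zero now gives $x=y$. All the $T_i$ vanish, so $\varepsilon_0=\varphi_0=l-k=\langle h_0,\lambda\rangle$. ∎

## 6. Proof of Theorem C

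By (13), $H(\emptyset\otimes\pi)=\deg\pi$ for every $\pi$, and
$$H(\theta^n\otimes\xi)=t-n+\deg(e_0^t\xi),\qquad\text{where }t=q_+,\quad q=\varepsilon_0(\xi)+n-l.\tag{16}$$

Put $G=(\theta,\operatorname{wt}\xi)$. Then $G=\varepsilon_0-\varphi_0=-T_5$ and $M=G+\max(T_2,T_3,T_4)$. Theorem A therefore gives
$$\varepsilon_0(\xi)=l-k+\max(0,G,M).\tag{17}$$

Each application of $f_0$ raises $G$ by two. It also raises $M=y-x+\max(0,u-s,u-p)$ by one. For moves 1 and 5 this is immediate. For the other moves it follows from the conditions under which they occur: $p\le s$ for move 2, $p>s$ and $u\ge s$ for move 3, and $s>u$ for move 4.

Applying (17) to $e_0^t\xi$ gives
$$\deg(e_0^t\xi)=l-\varepsilon_0(\xi)+t+\max(0,G-2t,M-t).$$
Substituting this into (16), we obtain
$$H=-q+\max(2q_+,\,G,\,M+q_+)=\max\big(q,\ \max(0,G,M)-q,\ M\big).$$
By (17), $q=n-k+\max(0,G,M)$. Hence
$$H=\max\big(k-n,\ n-k,\ n-k+G,\ n-k+M,\ M\big),$$
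which is the stated formula. In particular $H\ge0$ and $H(\theta^l\otimes\theta^l)=2l$.

Now put $H_\lambda=H(\pi_\lambda\otimes\pi_\lambda)$. By (3), the sequence $\cdots\otimes\pi_\lambda\otimes(\theta^l)^{\otimes n}\in\mathcal P(\lambda)$ has weight
$$\nu_n=\lambda+nl\theta-\Big(\tfrac12n^2(2l-H_\lambda)+O(n)\Big)\delta.$$
Since $(\lambda,\delta)=l$, we get $(\nu_n,\nu_n)=lH_\lambda n^2+O(n)$. Every weight $\nu$ of $V(\lambda)$ satisfies $(\nu,\nu)\le(\lambda,\lambda)$ [Kac, Prop. 11.4]. Hence $H_\lambda\le0$, and so $H_\lambda=0$. ∎

## 7. Proof of Theorem D

Define the *gaps* of a wall $Y$ by
$$g_k=n_k-n_{k+1}-H(\pi_{k+1}\otimes\pi_k).$$
They vanish for $k\gg0$, because $H(\pi_\lambda\otimes\pi_\lambda)=0$. The numbers $n_k$ can be recovered from the $\pi_k$ and the gaps. So $Y\mapsto((\pi_k),(g_k))$ is a bijection
$$\mathcal Z(\lambda)\longrightarrow\mathcal P(\lambda)\times\{\text{finitely supported sequences in }\mathbb N\}.\tag{18}$$

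Removing a column $\delta$ from slice $k$ lowers $g_k$ by one and, if $k>0$, raises $g_{k-1}$ by one. Hence a proper wall is reduced exactly when all its gaps vanish.

The Kashiwara operators preserve the gaps. For $i\ne0$ they change neither the $n_k$ nor the values of $H$. Suppose that $e_0$ acts on slice $k$. The signature rule gives $\varphi_0(\pi_{k+1})<\varepsilon_0(\pi_k)$ and, if $k>0$, $\varphi_0(\pi_k)\ge\varepsilon_0(\pi_{k-1})$. So $n_k$ and $H(\pi_{k+1}\otimes\pi_k)$ both drop by one, while $H(\pi_k\otimes\pi_{k-1})$ rises by one. All gaps are unchanged, and the same holds for the inverse operator $f_0$.

The signature rule is the tensor product rule of $\mathcal P(\lambda)$, so under (18) the operators act on the first factor alone. Finally,
$$\sum_k(n_k-l)=\sum_k(k+1)\big(H(\pi_{k+1}\otimes\pi_k)+g_k\big).$$
By (3), $\operatorname{wt}Y$ is the weight of $(\pi_k)$ minus $|\nu|\delta$, where $\nu$ is the partition with $g_k$ parts equal to $k+1$.

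By Theorem B and §2.2, $\mathcal P(\lambda)\cong\mathcal B(\lambda)$. So the proper walls with given gaps form a copy of $\mathcal B(\lambda-|\nu|\delta)$. The reduced walls are those with $\nu$ empty. This proves Theorem D and the Main Theorem. ∎
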